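\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Whitney's question for horizontal maps]{Whitney's question and the finiteness principle for maps from $\R^k$ into the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58C25, 53C17, 53D10, 03E15.}
\keywords{Whitney extension problem; finiteness principle; Heisenberg group; Legendrian submanifold}

\begin{document}

\begin{abstract}
Let $k\le n$, let $K\subseteq\R^k$ be compact, and let $f$ map $K$ into the Heisenberg group $\H^n$. We study when $f$ extends to a smooth horizontal map on $\R^k$. If $f$ is nondegenerate, meaning that it locally has a smooth left inverse, we solve this problem in every dimension and for every order of smoothness. The finiteness principle holds in $C^{m,\omega}$ with no loss of regularity, and $C^m$ extendability is decided by Glaeser refinement. Without nondegeneracy, both conclusions fail as soon as $k\ge2$. Uniformly smooth horizontal interpolation on finite subsets does not give even a $C^{1,1}$ horizontal extension. Moreover, for $m\ge2$, the smooth data on two perpendicular segments that have a horizontal $C^m$ extension do not form a Borel set.
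\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subseteq\R^k$ be compact and let $f:K\to\R$. Whitney \cite{W1,W2} asked how to recognize, from the values of $f$, that it is the restriction of a $C^m$ function, and he settled the case $k=1$. For general $k$, the problem was solved by Glaeser \cite{Gl} when $m=1$ and by Fefferman \cite{F3} for every $m$. Their criterion consists of a bounded number of limiting operations, now called Glaeser refinements. When a modulus of continuity $\omega$ is imposed on the top derivatives, the answer takes the form of the \emph{finiteness principle} of Brudnyi and Shvartsman \cite{BS}.

\begin{theorem}[\cite{F1,F2}]\label{t-euclid}
There is $N=N(m,k)$ such that $f$ has a $C^{m,\omega}$ extension if and only if its restrictions to the subsets of $K$ with at most $N$ points have extensions with uniformly bounded $C^{m,\omega}$ norms.
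\end{theorem}

Now let $f$ take values in the Heisenberg group $\H^n=\R^{2n+1}$. The natural extensions are the \emph{horizontal} ones, which are tangent to the contact distribution. Zimmerman \cite{Z2} posed the following problem.

\smallskip
\noindent\textbf{Whitney's question in $\H^n$.} Given a compact set $K\subseteq\R^k$ and a map $f:K\to\H^n$, how can one decide whether $f$ extends to a horizontal $C^m$ map on $\R^k$?
\smallskip

We write $f\in C^m_\H(K)$ when such an extension exists, and we define $C^{m,\omega}_\H(K)$ similarly.

Much is known for curves, that is, for $k=1$. With prescribed derivatives, horizontal extension theorems were proved in the classes $C^1$ \cite{Z1}, $C^m$ \cite{PSZ1}, $C^{m,\omega}$ \cite{SZ} and $C^\infty$ \cite{PSZ2}. See \cite{JS,SS,Sh} for other targets. With only the values prescribed, Zimmerman \cite{Z2} characterized $C^m_\H(K)$. For sets with finitely many isolated points, he also proved a finiteness principle that produces a $C^{m,\sqrt\omega}$ curve. Drake, Israel and Zimmerman \cite{DIZ} recently gave another solution for $C^1$ curves, together with a $C^1$ criterion for real functions on Carnot groups.

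For $k\ge2$, the extension results we know of concern Lipschitz maps. The pair $(\R^k,\H^n)$ has the Lipschitz extension property when $k\le n$ \cite{WY}. It does not when $k>n$, because there are smooth horizontal $n$-spheres in $\H^n$ that bound no Lipschitz ball \cite{BF,DHLT}. Closest to the present paper is the work of Di Donato and F\"assler \cite{DF}. They extend intrinsic Lipschitz graphs of dimension $k\le n$ by placing them in graphs of dimension $n$ and applying Whitney's theorem for $C^{1,1}$ functions.

This paper treats Whitney's question in the range $k\le n$. The answer depends on a purely Euclidean property of the data.

\begin{definition}
A map $f:K\to\H^n$ is \emph{$C^m$-nondegenerate} if, for every $a\in K$, there is $g\in C^m(\R^{2n+1},\R^k)$ such that $g(f(x))=x$ for all $x\in K$ near $a$. If $g$ can be taken in $C^{m,\omega}$, then $f$ is \emph{$C^{m,\omega}$-nondegenerate}.
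\end{definition}

The restriction of any immersion $\R^k\to\R^{2n+1}$ of the given class, horizontal or not, is nondegenerate. So is any map whose first $k$ components are the identity. For such data, Theorem~\ref{t-euclid} holds in $\H^n$ with no change and with no assumption on $K$.

\begin{theorem}\label{t-finite}
Let $1\le k\le n$ and $m\ge1$. There is $N=N(m,n)$ with the following property. Suppose $K\subseteq\R^k$ is compact and $f:K\to\H^n$ is $C^{m,\omega}$-nondegenerate. Then $f\in C^{m,\omega}_\H(K)$ if and only if there is $M>0$ such that, for every $X\subseteq K$ with $\#X\le N$, some horizontal map $F_X:\R^k\to\H^n$ satisfies $F_X=f$ on $X$ and $\|F_X\|_{m,\omega}\le M$.
\end{theorem}

Theorem~\ref{t-quant} below also bounds the norm of the extension. It shows as well that nondegeneracy of $f$ may be replaced by the assumption that the maps $F_X$ are uniformly immersive on $X$.

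For the class $C^m$, we use \emph{Legendrian graphs}. These are the $1$-jet graphs $\Lambda_J(\phi)$ of functions $\phi:\R^n\to\R$ in one of $2^n$ explicit coordinate systems, indexed by $J\subseteq\{1,\dots,n\}$. See Subsection~\ref{s-heis}.

\begin{theorem}\label{t-Cm}
Let $1\le k\le n$ and $m\ge1$. Suppose $K\subseteq\R^k$ is compact and $f:K\to\H^n$ is $C^m$-nondegenerate. Then $f\in C^m_\H(K)$ if and only if
\begin{enumerate}
\item the components of $f$ extend to $C^m$ functions on $\R^k$, and
\item every point of $K$ has a compact neighborhood $K'$ in $K$ such that $f(K')\subseteq\Lambda_J(\phi)$ for some $J$ and some $\phi\in C^{m+1}(\R^n)$.
\end{enumerate}
\end{theorem}

Both conditions are linear interpolation problems, and Glaeser refinement decides them from the values of $f$ (Theorem~\ref{t-glaeser}). No topological condition appears, in contrast with the problem of finding a manifold through a given set \cite{ON}. The reason is that our extension need not be an immersion. The spheres mentioned above show that the restriction $k\le n$ is necessary.

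In view of the results for curves, one might expect nondegeneracy to be a technical assumption. Our other two theorems show that it is essential once $k\ge2$.

\begin{theorem}\label{t-fail}
Let $k,n\ge2$. There are a compact set $K\subseteq\R^k$ and a map $f:K\to\H^n$ with the following properties.
\begin{enumerate}
\item For all $N$ and $m$ there is $M$ such that, for every $X\subseteq K$ with $\#X\le N$, some horizontal $C^\infty$ map $F_X:\R^k\to\H^n$ satisfies $F_X=f$ on $X$ and $\|F_X\|_m\le M$.
\item The map $f$ has no horizontal extension of class $C^{1,\alpha}$ with $\alpha>1/2$, even to a neighborhood of $K$.
\end{enumerate}
\end{theorem}

Thus the finiteness principle fails in $C^{m,\omega}$ for every $m\ge2$ and every $\omega$. Passing to $C^{m,\sqrt\omega}$ as in \cite{Z2} does not repair it, and neither does giving up any fixed number of derivatives while staying in $C^2$. The failure in the class $C^m$ is more severe.

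\begin{theorem}\label{t-borel}
Let $k,n,m\ge2$, and let $K=[0,e_1]\cup[0,e_2]\subseteq\R^k$ be the union of two perpendicular unit segments. Then
\[
\{G\in C^\infty(\R^k,\R^{2n+1}) : G|_K\in C^m_\H(K)\}
\]
is a complete analytic subset of $C^\infty(\R^k,\R^{2n+1})$, and $C^m_\H(K)$ is a complete analytic subset of $C(K,\R^{2n+1})$. In particular, neither set is Borel.
\end{theorem}

A criterion built from countably many limits and inequalities involving the data defines a Borel set. The convergence of divided differences and the discrete $A/V$ condition of \cite{Z2} are examples. By Theorem~\ref{t-borel}, no criterion of this kind answers Whitney's question in $\H^n$ in general, even for $C^2$ surfaces in $\H^2$ and $C^\infty$ data.

Both negative results come from one mechanism. If $f$ moves very slowly along a segment, then the transversal derivative of any horizontal extension must itself solve, almost exactly, a horizontality equation along that segment. This derivative is not part of the data, but the data can impose linear constraints on it. Our examples do not reach the lowest regularities, and we leave these open.

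\begin{question}
Let $2\le k\le n$. Is $C^1_\H(K)$ always Borel? Does the finiteness principle hold for degenerate data in $C^{1,\alpha}$ when $\alpha$ is small?
\end{question}

Section~\ref{s-prelim} fixes notation and states the results that we quote. In Section~\ref{s-graphs} we place nondegenerate data in Legendrian graphs and glue these graphs into a single horizontal map. In Section~\ref{s-obstacle} we construct data that force the transversal derivative to avoid a given obstacle. The four main theorems are proved in Section~\ref{s-proofs}.

\section{Preliminaries}\label{s-prelim}

Throughout, $m\ge1$ is an integer, and $\omega:[0,\infty)\to[0,\infty)$ is continuous, increasing and concave, with $\omega(0)=0$ and $\omega(1)=1$. In particular, $t\le\omega(t)$ on $[0,1]$. All distances and norms are Euclidean.

\subsection{The Heisenberg group}\label{s-heis}
The group $\H^n$ is $\R^n\times\R^n\times\R$ with the product
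\[
(x,y,h)*(x',y',h')=\big(x+x',\,y+y',\,h+h'+2(y\cdot x'-x\cdot y')\big).
\]
Its horizontal distribution is the kernel of $\theta=dh+2(x\cdot dy-y\cdot dx)$, and a $C^1$ map $F$ is \emph{horizontal} if $F^*\theta=0$. We write $Z=(0,0,1)$.

Each $J\subseteq\{1,\dots,n\}$ determines coordinates $(q,p,z)$ on $\H^n$ by
\[
(q_j,p_j)=\begin{cases}(x_j,4y_j),& j\notin J,\\ (y_j,-4x_j),& j\in J,\end{cases}
\qquad z=h+\tfrac12\,p\cdot q .
\]
These changes of coordinates and their inverses are polynomial. Put $u=(q,p)$ and $\Omega((q,p),(q',p'))=q\cdot p'-p\cdot q'$. The form $\Omega$ on $\R^{2n}$ does not depend on $J$, and
\begin{equation}\label{e-theta}
\theta=dz-p\cdot dq=dh+\tfrac12\Omega(u,du).
\end{equation}
Taking the exterior derivative in the sense of distributions shows that every horizontal $C^1$ map satisfies
\begin{equation}\label{e-iso}
\Omega(\partial_iu,\partial_ju)=0\qquad\text{for all } i,j.
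\end{equation}
The \emph{Legendrian graph} of $\phi\in C^1(\R^n)$ in the coordinates $J$ is
\[
\Lambda_J(\phi)=\{(q,p,z): p=\nabla\phi(q),\ z=\phi(q)\}.
\]

A subspace of $\R^{2n}$ on which $\Omega$ vanishes lies in a Lagrangian subspace. For each Lagrangian subspace, at least one of the $2^n$ projections $q$ is injective on it \cite[\S41]{Ar}. By compactness of the Lagrangian Grassmannian, we obtain the following.

\begin{lemma}\label{l-arnold}
There is $c_n>0$ such that, for every subspace $V\subseteq\R^{2n}$ on which $\Omega$ vanishes, some $J$ satisfies $|q(\xi)|\ge c_n|\xi|$ for all $\xi\in V$.
\end{lemma}

\subsection{Function spaces}
The spaces $C^m$ and $C^\infty$ carry the topology of locally uniform convergence of derivatives. We put
\[
\|F\|_m=\max_{|\alpha|\le m}\sup|\partial^\alpha F|,\qquad
\|F\|_{m,\omega}=\|F\|_m+\max_{|\alpha|=m}\ \sup_{0<|x-y|\le1}\frac{|\partial^\alpha F(x)-\partial^\alpha F(y)|}{\omega(|x-y|)},
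\]
and $C^{m,\omega}$ consists of the maps with $\|F\|_{m,\omega}<\infty$. Products, compositions, and the inverse and implicit function theorems preserve $C^{m,\omega}$, with bounds.

A horizontal map on a ball may be precomposed with a smooth, compactly supported map from $\R^k$ into that ball which is the identity on a smaller ball. We call this \emph{truncation}. It preserves horizontality, and it shows that behavior at infinity plays no role. Any finite family of $C^m$ maps that are constant outside a compact set lies in $C^{m,\omega}$ for a suitable $\omega$.

\subsection{Prior Whitney-type results}
Let $\mathcal P^l$ be the space of polynomials on $\R^d$ of degree at most $l$. The first result is Whitney's extension theorem with a modulus of continuity.

\begin{theorem}[\cite{W1,Gl,St}]\label{t-whitney}
Let $E\subseteq\R^d$ be compact, and let $P_a\in\mathcal P^l$ for $a\in E$. Suppose that, for $|\alpha|\le l$ and $a,b\in E$ with $|a-b|\le1$,
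\[
|\partial^\alpha P_a(a)|\le1,\qquad |\partial^\alpha(P_a-P_b)(a)|\le|a-b|^{l-|\alpha|}\omega(|a-b|).
\]
Then some $\phi$ with $\|\phi\|_{l,\omega}\le C(l,d)$ has Taylor polynomial $P_a$ at every $a\in E$.
\end{theorem}

The next result is the main theorem of \cite{F2}, applied to the ideals of jets whose derivatives of order at most $i$ vanish.

\begin{theorem}[\cite{F2}]\label{t-feff}
Given $l,d\ge1$, there are $N_0(l,d)\ge2$ and $C$ with the following property. Let $E\subseteq\R^d$ and $i\in\{0,1\}$, and prescribe derivatives of order at most $i$ at each point of $E$. Suppose that, on every subset with at most $N_0(l,d)$ points, they are attained by a function with $\|\cdot\|_{l,\omega}\le1$. Then they are attained on all of $E$ by a function with $\|\cdot\|_{l,\omega}\le C$.
\end{theorem}

Suppose that a set $\mathcal H(x)\subseteq\mathcal P^l$ is given for each $x$ in a compact set $E\subseteq\R^d$, and fix an integer $\bar k$. The \emph{Glaeser refinement} keeps those $P_0\in\mathcal H(x_0)$ with the following property. For every $\eps>0$ there is $\delta>0$ such that, for all $x_1,\dots,x_{\bar k}\in E\cap B(x_0,\delta)$, there are $P_i\in\mathcal H(x_i)$ with
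\[
|\partial^\alpha(P_i-P_j)(x_j)|\le\eps|x_i-x_j|^{l-|\alpha|}\qquad(|\alpha|\le l,\ 0\le i,j\le\bar k).
\]

\begin{theorem}[\cite{F3}]\label{t-glaeser}
Let $\bar k=\bar k(l,d)$ be large enough. Suppose each $\mathcal H(x)$ is a coset of an ideal in the ring of $l$-jets at $x$. Then some $\phi\in C^l(\R^d)$ has its jet in $\mathcal H(x)$ at every $x\in E$ if and only if all of these sets are nonempty after $2\dim\mathcal P^l+1$ refinements.
\end{theorem}

This decides condition (1) of Theorem~\ref{t-Cm}. For condition (2) and a given $J$, one needs $q$ to be injective on $f(K')$. One then applies the theorem with $l=m+1$, $E=q(f(K'))$ and
\[
\mathcal H(q)=\{P: P(q)=z,\ \nabla P(q)=p\}\qquad\text{for }(q,p,z)\in f(K').
\]

\subsection{Approximation by horizontal maps}
We use one consequence of Gromov's $C^0$-dense $h$-principle for Legendrian immersions.

\begin{theorem}[{\cite[\S3.4]{Gr}, \cite[\S16.1]{EM}}]\label{t-gromov}
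Let $k\le n$, and let $D\subseteq\R^k$ be a closed ball. Every continuous map $D\to\H^n$ is a uniform limit of horizontal $C^\infty$ maps.
\end{theorem}

For $k=n$, the formal solution required by the $h$-principle is given by the left invariant fields $\partial_{x_j}+2y_j\partial_h$. The case $k<n$ follows by restriction. By the Arzel\`a--Ascoli theorem, the approximation is uniform in the following sense. If $H$ is $L$-Lipschitz and bounded by $L$, then $H$ is within $\eps$ of a horizontal map whose $C^{m+1}$ norm is bounded in terms of $m,n,D,L$ and $\eps$.

\section{Legendrian graphs}\label{s-graphs}

In this section $k\le n$ and $M\ge1$. The letter $C$ denotes constants that depend only on $m,n,\omega$ and $M$.

\subsection{From horizontal maps to graphs}
A horizontal immersion of class $C^{m,\omega}$ lies locally in the graph of a function with one more derivative. The Lipschitz counterpart of this fact appears in \cite{DF}. The passage from pointwise expansions to a Whitney field in the proof goes back to Calder\'on and Zygmund \cite{CZ}.

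\begin{lemma}\label{l-thicken}
Let $0\le j\le n$ and $1/M\le r\le1$. Suppose $(q,p,z)$ is a map on $B(0,r)\subseteq\R^j$ with $C^{m,\omega}$ norm at most $M$, that $dz=p\cdot dq$, and that $q(t)=(t,\psi(t))$. Then there is $\phi$ with $\|\phi\|_{m+1,\omega}\le C$ such that $\phi(q(t))=z(t)$ and $\nabla\phi(q(t))=p(t)$ for $|t|\le r/4$.
\end{lemma}

\begin{proof}
Write $p=(p',p'')\in\R^j\times\R^{n-j}$. For $(t,w)\in B(0,r)\times\R^{n-j}$, put
\[
e(t,w)=w-\psi(t),\qquad \phi_0(t,w)=z(t)+p''(t)\cdot e(t,w).
\]
Since $dz=p'\cdot dt+p''\cdot d\psi$, we have
\begin{equation}\label{e-dphi}
d\phi_0=p'\cdot dt+p''\cdot dw+e\cdot dp''.
\end{equation}
Let $E=\{q(t):|t|\le r/4\}$. On $E$ we have $e=0$, so $\phi_0=z$ and $\nabla\phi_0=p$ there.

Fix $a\in E$, and consider points $x$ with $\rho=|x-a|\le r/2$. In \eqref{e-dphi}, replace $p$ and $e$ by their Taylor polynomials of degree $m$ at $a$, and replace $dp''$ by its Taylor polynomial of degree $m-1$. The last replacement has error $C\rho^{m-1}\omega(\rho)$, but this is multiplied by $|e|\le C\rho$. The total error is therefore at most $C\rho^m\omega(\rho)$. Discarding the terms of degree greater than $m$ costs a further $C\rho^{m+1}\le C\rho^m\omega(\rho)$. Integrating along the segment from $a$ to $x$ now gives $P_a\in\mathcal P^{m+1}$, with derivatives at $a$ bounded by $C$, such that
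\[
|\phi_0(x)-P_a(x)|\le C\rho^{m+1}\omega(\rho).
\]
In particular, $P_a$ and $\phi_0$ have the same value and gradient at $a$.

If $a,b\in E$ and $\rho=|a-b|\le r/4$, then $|P_a-P_b|\le C\rho^{m+1}\omega(\rho)$ on $B(a,\rho)$. Since all norms on $\mathcal P^{m+1}$ are equivalent, rescaling gives
\[
|\partial^\alpha(P_a-P_b)(a)|\le C\rho^{m+1-|\alpha|}\omega(\rho).
\]
For $r/4<\rho\le1$ this estimate is immediate. Theorem~\ref{t-whitney} provides $\phi$.
\end{proof}

In the next lemma, $F$ need not be an immersion.

\begin{lemma}\label{l-local}
Let $F:\R^k\to\H^n$ be horizontal and let $g:\R^{2n+1}\to\R^k$, both with $C^{m,\omega}$ norm at most $M$. Let $Y=\{x:g(F(x))=x\}$ and $a\in Y$. Then there are $J$ and $\phi$ with
\[
\|\phi\|_{m+1,\omega}\le C,\qquad F(Y\cap B(a,1/C))\subseteq\Lambda_J(\phi).
\]
\end{lemma}

\begin{proof}
Put $\Phi=g\circ F-\mathrm{id}$. Choose orthonormal bases $(v_i)$ and $(v_i')$ of $\R^k$ and numbers $\lambda_i\ge0$ with $D\Phi(a)v_i=\lambda_iv_i'$. Let $V$ be the span of those $v_i$ with $\lambda_i\le1/2$. For the remaining indices, the functions $v_i'\cdot\Phi$ vanish on $Y$ and have the gradients $\lambda_iv_i$ at $a$. By the implicit function theorem, $Y\cap B(a,1/C)$ lies in a graph over a ball of radius $1/C$ in $V$. Its parametrization $\iota$ satisfies $\|\iota\|_{m,\omega}\le C$ and $\iota(0)=a$, and $D\iota(0)$ is the inclusion of $V$.

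For $\xi\in V$ we have $|D(g\circ F)(a)\xi|\ge|\xi|/2$, and so $|DF(a)\xi|\ge|\xi|/C$. Horizontality and \eqref{e-theta} then give $|Du(a)\xi|\ge|\xi|/C$. By \eqref{e-iso} and Lemma~\ref{l-arnold}, there is $J$ such that
\[
|D(q\circ F\circ\iota)(0)\xi|\ge|\xi|/C\qquad(\xi\in V).
\]
A rigid motion of the variable $q$, together with the corresponding rotation of $p$, preserves $\theta$ and the class of Legendrian graphs. After such a motion, the inverse function theorem lets us reparametrize $F\circ\iota$ on a ball of radius $1/C$ so that $q(t)=(t,\psi(t))$. Now apply Lemma~\ref{l-thicken}.
\end{proof}

\subsection{Gluing graphs}
Graphs chosen near different points of $K$ need not agree away from $f(K)$, and a partition of unity would destroy horizontality. Instead, we begin with a global horizontal map that misses the data, and we collapse it onto one graph at a time. The collapsing maps are the classical prolongations of point transformations. The observation we need is that they preserve horizontality even when they are not invertible.

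\begin{proposition}\label{p-glue}
Let $K\subseteq B(0,M)$ be compact, let $G:\R^k\to\R^{2n+1}$ satisfy $\|G\|_{m,\omega}\le M$, and put $f=G|_K$. Suppose that, for every $a\in K$,
\begin{enumerate}
\item $|f(x)-f(a)|\ge|x-a|/M$ for $x\in K\cap B(a,1/M)$, and
\item $f(K\cap B(a,1/M))\subseteq\Lambda_J(\phi)$ for some $J$ and some $\phi$ with $\|\phi\|_{m+1,\omega}\le M$.
\end{enumerate}
Then there is a horizontal map $F:\R^k\to\H^n$ with $F|_K=f$ and $\|F\|_{m,\omega}\le C$.
\end{proposition}

\begin{proof}
Let $r=1/(3M)$ and $D=\overline B(0,2M)$. By truncation, it suffices to construct $F$ on $D$.

\smallskip
\noindent\emph{Step 1: straightening the graphs.} For $a\in K$, take $J$ and $\phi$ from (2), and use the coordinates
\[
(q,P,W)=\big(q,\ p-\nabla\phi(q),\ z-\phi(q)\big).
\]
This change of coordinates and its inverse have controlled $C^{m,\omega}$ norms on bounded sets, and $\theta=dW-P\cdot dq$. Adding $tZ$ to a point increases $W$ by $t$. On $f(K\cap B(a,3r))$ we have $P=0$ and $W=0$, so there $q$ determines the point in a Lipschitz manner.

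Write $q_a=q(f(a))$. By (1), there are $\kappa,\eta\ge1/C$, independent of $a$ and with $\eta\le r/2$, such that for $y\in K$
\begin{equation}\label{e-sep}
\begin{aligned}
|q(f(y))-q_a|&\ge4\kappa &&\text{if } r/2\le|y-a|\le2r,\\
|q(f(y))-q_a|&\le\kappa &&\text{if } |y-a|\le\eta.
\end{aligned}
\end{equation}
Cover $K$ by sets $K_i=K\cap\overline B(a_i,\eta)$, where $a_i\in K$ and $1\le i\le L\le C$.

\smallskip
\noindent\emph{Step 2: a reference map.} Let $d(x)=\dist(x,K)$, and let $\bar x$ denote a point of $K$ nearest to $x$. If $a\in K$ and $x\in B(a,r)$, then $\bar x\in B(a,2r)$. Hence $|W(G(x))|\le A\,d(x)$ for some $A\le C$. Define
\[
H(x)=G(x)+(A+1)\,d(x)\,Z.
\]
This map is $C$-Lipschitz and bounded by $C$ on $D$, and $H=f$ on $K$. For every $a\in K$, in the coordinates attached to $a$,
\begin{equation}\label{e-lift}
W(H(x))\ge d(x)\qquad\text{for }x\in B(a,r).
\end{equation}
Thus $H$ leaves all of the graphs as soon as $x$ leaves $K$. This is what will localize the collapse.

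\smallskip
\noindent\emph{Step 3: one collapse.} We claim that there are $\eps_*\ge1/C$ and $1\le C_1\le C$ with the following property. Let $F\in C^{m,\omega}(D)$ be horizontal with $|F-H|\le\eps\le\eps_*$, and let $1\le i\le L$. Then there is a horizontal $F'\in C^{m,\omega}(D)$ with $|F'-H|\le C_1\eps$ that equals $f$ on $K_i$ and at every point of $K$ where $F=f$. Moreover, $\|F'\|_{m,\omega}$ is bounded in terms of $\|F\|_{m,\omega}$, $\eps$ and $C$.

We use the coordinates attached to $a=a_i$, and we take $\eps_*<r/4$ as small as is needed below. Let $\chi:\R^k\to[0,1]$ be smooth, equal to $1$ on $K_i$, and supported in the $\eps$-neighborhood of $K_i$, with derivatives bounded in terms of $\eps$. Put
\[
\widetilde F=F+\chi\,(G-F).
\]
On the support of $\chi$ we have $|G-H|\le C\eps$, so $|\widetilde F-H|\le C\eps$ on $D$. For $x\in B(a,r)$, this and \eqref{e-lift} give
\begin{equation}\label{e-near}
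|\widetilde F(x)-f(\bar x)|\le C(\eps+d(x)),\qquad W(\widetilde F(x))\ge d(x)-C\eps.
\end{equation}
On the support of $\chi$, the map $\widetilde F$ is within $C\eps$ of $f(K_i)$. By \eqref{e-sep}, there is a constant $C_0$ such that, with $\delta=C_0\eps$,
\begin{equation}\label{e-core}
|W(\widetilde F)|\le\delta,\qquad |q(\widetilde F)-q_a|\le2\kappa\qquad\text{on the support of }\chi.
\end{equation}

Choose smooth cutoff functions $\beta$ on $\R^n$ and $b$ on $\R$ as follows. The function $\beta$ equals $1$ on $\overline B(q_a,2\kappa)$ and is supported in $B(q_a,3\kappa)$. The function $b$ equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Define
\[
U(q,W)=W\big(1-\beta(q)\,b(W/\delta)\big),\qquad R(q,P,W)=\big(q,\ U_q+U_WP,\ U\big),
\]
where subscripts denote derivatives. Then
\begin{equation}\label{e-weak}
R^*\theta=dU-(U_q+U_WP)\cdot dq=U_W\,\theta.
\end{equation}
The map $R$ fixes every point with $P=0$ and $W=0$. It moves a point only if $|W|<2\delta$ and $|q-q_a|<3\kappa$, and it then changes the coordinates by at most $C(\delta+|P|)$. Put $F'=R\circ\widetilde F$ on $B(a,r)$ and $F'=F$ elsewhere.

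Suppose that $x\in B(a,r)$ and that $R$ moves $\widetilde F(x)$. By \eqref{e-near}, we have $d(x)\le C\eps$ and $|\widetilde F(x)-f(\bar x)|\le C\eps$. This has two consequences. First, $|P(\widetilde F(x))|\le C\eps$, so $R$ moves $\widetilde F(x)$ by at most $C\eps$. Hence $|F'-H|\le C_1\eps$ on $D$. Second, $|q(f(\bar x))-q_a|<4\kappa$. By \eqref{e-sep}, this forces $|\bar x-a|<r/2$, and so $|x-a|<3r/4$. Since $\chi$ is also supported in $B(a,3r/4)$, we have $F'=F$ outside that ball. Therefore $F'$ is of class $C^{m,\omega}$, with the stated bound.

Off the support of $\chi$, the map $\widetilde F=F$ is horizontal, and so is $F'$ by \eqref{e-weak}. On the support of $\chi$, the factor $U_W$ vanishes at $\widetilde F$ by \eqref{e-core}, so $F'$ is horizontal there too. Finally, $\widetilde F=f$ on $K_i$ and at the points of $K$ where $F=f$, and $R$ fixes $f(K\cap B(a,r))$. The claim is proved.

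\smallskip
\noindent\emph{Step 4: iteration.} By Theorem~\ref{t-gromov} and the remark after it, there is a horizontal map $F_0$ on $D$ with $|F_0-H|\le\eps_*C_1^{-L}$ and $\|F_0\|_{m,\omega}\le C$. Apply Step 3 for $i=1,\dots,L$ in turn, with $\eps=\eps_*C_1^{i-1-L}$. The last map equals $f$ on $K$.
\end{proof}

\section{Obstacles for the transversal derivative}\label{s-obstacle}

In this section $m,n\ge2$, the domain is the $(t,s)$-plane, and we use the coordinates $(q,p,z)$ with $J=\emptyset$. For a $C^1$ map $F=(u,z)$, write
\[
v(t)=(\xi(t),\eta(t))=\partial_su(t,0)\in\R^n\times\R^n.
\]
Where $\xi_1\ne0$, we call $w_F=\xi_2/\xi_1$ the \emph{slope} of $F$. Every smooth function $w$ is the slope of the horizontal map
\[
L_w(t,s)=\big(se_1+s\,w(t)e_2,\ 0,\ 0\big).
\]
We will prescribe very small data on the $t$-axis that force the slope to miss a given interval at a given point.

If $F$ is horizontal and of class $C^2$, and $c(t)=u(t,0)$, then \eqref{e-iso} and its derivative in $s$ give
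\begin{equation}\label{e-wire}
\Omega(c',v)=0,\qquad \Omega(v,v')=\Omega\big(c',\partial_s^2u(\cdot,0)\big).
\end{equation}
The first equation depends only on the direction of $c'$. The second says that $\Omega(v,v')$ is nearly zero when $c'$ is small.

\subsection{The limiting equations}
Fix $w_-<w_+$ and $\kappa,\lambda>0$. On $I=[-3\lambda,-\lambda]$, let
\begin{equation}\label{e-psi}
\psi(t)=w_++2\kappa-(w_+-w_-+4\kappa)\,\lambda^{-2}(t+2\lambda)^2.
\end{equation}
This concave function equals $w_--2\kappa$ at the endpoints of $I$ and $w_++2\kappa$ at its midpoint.

\begin{lemma}\label{l-ode}
Let $\tau,\Lambda>0$, and suppose $\lambda\le\kappa/(9\Lambda)$. There are no Lipschitz functions $w,\eta_1,\eta_2$ on $I$ such that $|w'|\le\Lambda$, $w_--\kappa\le w\le w_++\kappa$, and
\[
\eta_1+\psi\eta_2=\tau t,\qquad \eta_1'+w\eta_2'-w'\eta_2=0\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
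Suppose such functions exist. There are points $t_1<-2\lambda<t_2$ of $I$ at which $w=\psi$. Since $\psi(-2\lambda)-\psi(t_1)\ge\kappa$, concavity gives
\[
\psi(t)-w(t)\ge(\kappa/\lambda-\Lambda)(t-t_1)\ge8\Lambda(t-t_1)\qquad\text{on }[t_1,-2\lambda].
\]
In the same way, $\psi(t)-w(t)\ge8\Lambda(t_2-t)$ on $[-2\lambda,t_2]$. The function
\[
\Delta=(w-\psi)\eta_2=\eta_1+w\eta_2-\tau t
\]
vanishes at $t_1$ and $t_2$, and $\Delta'=2w'\eta_2-\tau$ almost everywhere. Let $B$ be the essential supremum of $|\Delta'|$ on $[t_1,t_2]$. The bounds on $\psi-w$ give $|\eta_2|\le B/(8\Lambda)$ on this interval, and so $|\Delta'+\tau|\le B/4$. Hence $B\le4\tau/3$ and $\Delta'\le-2\tau/3$. This contradicts $\Delta(t_1)=\Delta(t_2)$.
\end{proof}

\subsection{Constructing an obstacle}

\begin{proposition}\label{p-obstacle}
Let $t_0\in\R$, $w_-<w_+$ and $0<\delta<1$. Let $Q$ be the open square with center $(t_0,0)$ and side $2\delta$. Let $\mathcal W$ be a finite set of polynomials, each satisfying $w'(t_0)>0$ and $w(t_0)\notin[w_-,w_+]$. There is a smooth curve $\gamma$, compactly supported in $(t_0-\delta,t_0+\delta)$, with $\|\gamma\|_l\le\delta$ for $l\le1/\delta$ and with the following properties.
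\begin{enumerate}
\item For each $w\in\mathcal W$ there is a smooth map $V$, compactly supported in $Q$, such that $\|V\|_m\le\delta$, $V(t,0)=\gamma(t)$, and $L_w+V$ is horizontal.
\item Suppose $F\in C^2(Q)$ is horizontal with $\|F\|_2\le1/\delta$. Suppose also that $F(t,0)=\gamma(t)$ and $\xi_1(t)\ge1/2$ for $|t-t_0|<\delta$. Then $w_F(t_0)\notin[w_-,w_+]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $t_0=0$. The slope of any map as in (2) is $\Lambda$-Lipschitz, where $\Lambda=8\delta^{-2}$. Choose $\kappa>0$, and then $\lambda\le\min\{\kappa/(9\Lambda),\delta/5\}$, so that every $w\in\mathcal W$ satisfies
\begin{equation}\label{e-avoid}
w'>0,\qquad w\notin[w_--2\kappa,\,w_++2\kappa]\qquad\text{on }[-4\lambda,4\lambda].
\end{equation}
Define $\psi$ by \eqref{e-psi}. For a parameter $0<\tau<1$, consider the $\R^{2n}$-valued functions on $I$ given by
\[
A_2(t)=\big(e_1+\psi(t)e_2,\ \tau t\,e_1\big),\qquad A_j=(0,e_j)\quad(3\le j\le n).
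\]
Then $\Omega(A_2,v)=\eta_1+\psi\eta_2-\tau t\,\xi_1$, and $\Omega(A_j,v)=-\xi_j$ for $j\ge3$.

For a large integer $\nu$, divide $I$ into $\nu$ equal cells, and assign $A_2,\dots,A_n$ to them cyclically. Let $c_\nu=(c_q,c_p):\R\to\R^{2n}$ be the smooth \emph{even} curve determined as follows. It vanishes for $t\le-3\lambda$ and is constant on $[-\lambda,\lambda]$. On each cell, its derivative is the assigned function $A_j$ times a nonzero bump function supported in the interior of the cell. We take the bumps so small that $c_\nu\to0$ in $C^\infty$ as $\nu\to\infty$. Put
\[
z_\nu(t)=\int_{-\infty}^tc_p\cdot c_q',\qquad \gamma_\nu=(c_\nu,z_\nu).
\]
The function $z_\nu$ is also even, so $\gamma_\nu$ is supported in $[-3\lambda,3\lambda]$. We will take $\gamma=\gamma_\nu$, choosing first $\tau$ small and then $\nu$ large.

\smallskip
\noindent\emph{Proof of (1).} Fix $w\in\mathcal W$. By \eqref{e-avoid}, the linear equation
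\[
E-\big(w(t)-\psi(-|t|)\big)\frac{E'}{2w'(t)}=-|t|
\]
is nonsingular on $I$ and on $-I$. Choose a solution on each of these two intervals, and extend to a smooth function $E$ compactly supported in $(-4\lambda,4\lambda)$. Define $v=(\xi,\eta)$ by
\[
\xi=e_1+we_2,\qquad \eta_2=\frac{\tau E'}{2w'},\qquad \eta_1=\tau E-w\eta_2,\qquad \eta_j=0\quad(j\ge3).
\]
Then $\Omega(v,v')=\tau E'-2w'\eta_2=0$. Also $\Omega(A_j(-|t|),v(t))=0$ on $I\cup(-I)$ for every $j$, and so $\Omega(c_\nu',v)=0$ on $\R$. Set
\[
q=c_q+s\xi,\qquad p=c_p+s\eta,\qquad z=z_\nu+s\,c_p\cdot\xi+\tfrac12s^2\,\eta\cdot\xi.
\]
A direct computation gives
\[
dz-p\cdot dq=\big(-s\,\Omega(c_\nu',v)+\tfrac12s^2\,\Omega(v,v')\big)\,dt=0.
\]
This horizontal map equals $\gamma_\nu$ on the axis, and it equals $L_w$ when $|t|\ge4\lambda$.

It remains to cut off in $s$. Let $\chi$ be smooth, equal to $1$ on $[-\delta/8,\delta/8]$, and supported in $(-\delta/4,\delta/4)$. Take $\nu$ so large that $|c_\nu|<\delta/8$. Replace $(p,z)$ by
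\[
\big(\chi(q_1)p+\chi'(q_1)z\,e_1,\ \chi(q_1)z\big).
\]
This multiplies $dz-p\cdot dq$ by $\chi(q_1)$, and it changes nothing on the axis. Since $|q_1-s|<\delta/8$, the new $p$ and $z$ vanish for $|s|\ge3\delta/8$. In that region, any change of $q$ preserves horizontality. So we may finally replace $q$ by $\chi(s/4)c_q+s\xi$.

The resulting horizontal map has the form $L_w+V$, where $V$ is compactly supported in $Q$ and $V(t,0)=\gamma_\nu(t)$. For large $\nu$ we have $\|V\|_m\le C(\tau+\|c_\nu\|_{m+1})$, with $C$ independent of $\tau$ and $\nu$. Since $\mathcal W$ is finite, we can fix $\tau>0$ so that (1) holds for all large $\nu$.

\smallskip
\noindent\emph{Proof of (2).} Suppose that (2) fails for infinitely many $\nu$, with maps $F_\nu$. Their transversal derivatives $v_\nu$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $v_\nu\to v$ uniformly and $v_\nu'\to v'$ weakly$^*$ in $L^\infty$.

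By the first equation in \eqref{e-wire}, the function $\Omega(A_j,v_\nu)$ has a zero in every cell assigned to $A_j$. Hence $\Omega(A_j,v)=0$ on $I$ for every $j$. By the second equation, $\Omega(v_\nu,v_\nu')\to0$ uniformly, so $\Omega(v,v')=0$ almost everywhere. These identities persist when $v$ is divided by $\xi_1\ge1/2$. After this division, $\xi=e_1+we_2$ on $I$, and the identities become the two equations of Lemma~\ref{l-ode}. The function $w$ is the limit of the slopes. It is therefore $\Lambda$-Lipschitz with $w(0)\in[w_-,w_+]$, and so $w_--\kappa\le w\le w_++\kappa$ on $I$. This contradicts Lemma~\ref{l-ode}.
\end{proof}

\section{Proofs of the main theorems}\label{s-proofs}

\subsection{The finiteness principle}
With $N_0$ as in Theorem~\ref{t-feff}, put
\[
N=\max\Big\{\max_{k\le n}N_0(m,k),\ 2^nN_0(m+1,n)+1\Big\}.
\]
We have not tried to optimize this number. Necessity in Theorem~\ref{t-finite} is immediate. Since $K$ is compact, sufficiency follows from the next quantitative statement.

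\begin{theorem}\label{t-quant}
Let $k\le n$ and $M\ge1$, let $K\subseteq B(0,M)\subseteq\R^k$ be compact, and let $f:K\to\H^n$. Suppose that, for every $X\subseteq K$ with $\#X\le N$,
\begin{enumerate}
\item some horizontal map $F_X$ satisfies $F_X=f$ on $X$ and $\|F_X\|_{m,\omega}\le M$, and
\item for each $a\in X$, some $g$ with $\|g\|_{m,\omega}\le M$ satisfies $g\circ f=\mathrm{id}$ on $X\cap B(a,1/M)$.
\end{enumerate}
Then $f$ has a horizontal extension $F:\R^k\to\H^n$ with $\|F\|_{m,\omega}\le C(m,n,\omega,M)$.
\end{theorem}

If $|DF_X(a)\xi|\ge|\xi|/M$ for all $a\in X$ and $\xi\in\R^k$, then the inverse function theorem gives (2), with a larger $M$.

\begin{proof}
We check the hypotheses of Proposition~\ref{p-glue}, with a larger constant. Theorem~\ref{t-feff} extends $f$ to a map $G$ with $\|G\|_{m,\omega}\le C$. Applying (2) to sets of two points gives $|f(x)-f(a)|\ge|x-a|/C$ for $a,x\in K$ with $|x-a|<1/M$.

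Fix $a\in K$. Apply Lemma~\ref{l-local} to the maps $F_{X\cup\{a\}}$ and to the maps $g$ given by (2). We obtain a constant $C_2\le C$ with the following property, where $K'=K\cap B(a,1/C_2)$. For every $X\subseteq K'$ with $\#X\le N-1$, there are $J$ and $\phi$ such that
\begin{equation}\label{e-fits}
f(X)\subseteq\Lambda_J(\phi),\qquad \|\phi\|_{m+1,\omega}\le C_2.
\end{equation}

We claim that a single $J$ serves for all $X\subseteq K'$ with $\#X\le N_0(m+1,n)$. If not, choose for each $J$ such a set $X_J$ for which no $\phi$ satisfies \eqref{e-fits}. The union of the sets $X_J$ has at most $N-1$ points, and \eqref{e-fits} fails for it with every $J$. This is a contradiction.

In the coordinates given by this $J$, sets of two points show that $q$ is injective on $f(K')$. Thus $z$ and $p$ prescribe a value and a gradient at each point of $q(f(K'))$. By Theorem~\ref{t-feff}, there is one $\phi$ with $f(K')\subseteq\Lambda_J(\phi)$ and $\|\phi\|_{m+1,\omega}\le C$. Proposition~\ref{p-glue} completes the proof.
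\end{proof}

\subsection{Whitney's question for nondegenerate maps}
\begin{proof}[Proof of Theorem~\ref{t-Cm}]
Suppose $F$ is a horizontal $C^m$ extension of $f$. Then (1) holds. Fix $a\in K$ and a local left inverse $g$ at $a$. After truncating $F$ and cutting off $g$, we may assume that both lie in $C^{m,\omega}$ for some $\omega$. Lemma~\ref{l-local} gives (2).

Conversely, assume (1) and (2). Let $G$ be a compactly supported $C^m$ extension of $f$. Finitely many of the neighborhoods in (2) have relative interiors that cover $K$, and we may take the corresponding functions $\phi$ to have compact support. For a suitable $\omega$, the map $G$ lies in $C^{m,\omega}$ and these functions lie in $C^{m+1,\omega}$. Nondegeneracy and compactness give hypothesis (1) of Proposition~\ref{p-glue} for large $M$. The Lebesgue number lemma gives hypothesis (2). The proposition provides the extension.
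\end{proof}

\subsection{Failure of the finiteness principle}
For Theorems~\ref{t-fail} and~\ref{t-borel}, it suffices to treat $k=2$. Indeed, horizontal maps on $\R^k$ restrict to $\R^2$, and horizontal maps on $\R^2$ extend to $\R^k$ by composition with the projection.

\begin{proof}[Proof of Theorem~\ref{t-fail}]
We use the coordinates $(u,h)$ with $J=\emptyset$. Write $u=(q_1,p_1,\zeta)$, where $\zeta\in\R^{2n-2}$ collects the remaining components, and let $\Omega_0$ be the restriction of $\Omega$ to the $\zeta$ variables. For $j\ge0$, put
\[
t_j=2^{-j},\qquad I_j=[t_{j+1},t_j],\qquad \tau_j=2^{-j^2},\qquad \delta_j=2^{-j^3}.
\]
Divide $I_j$ into $(2n-2)/\delta_j$ equal cells, and assign the standard basis vectors of $\R^{2n-2}$ to them cyclically. On each cell, let $c$ be the assigned vector times a nonzero bump function supported in the interior of the cell. Take the bumps so small that $\|c\|_j\le\delta_j$ on $I_j$. Extended by zero, $c:\R\to\R^{2n-2}$ is smooth. Let
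\[
K=\big([0,1]\times\{0\}\big)\cup\big(\{0,t_0,t_1,\dots\}\times[0,1]\big),
\]
and define $f=(u,0)$ by
\[
u(t,0)=(0,0,c(t)),\qquad u(t_j,s)=(s,\tau_js,0),\qquad u(0,s)=(s,0,0).
\]

\smallskip
\noindent\emph{Proof of (1).} Let $X\subseteq K$ with $\#X\le N$. Each $I_j$ contains an interval $I_j'$ of length $|I_j|/(N+1)$ whose interior contains no first coordinate of a point of $X$. Let $\chi_j$ be a rescaled copy of a fixed cutoff function, supported in the interior of $I_j'$ and equal to $1$ on its middle third. Fix a smooth, compactly supported curve $\zeta_*$ in $\R^{2n-2}$ with $\int\Omega_0(\zeta_*,\zeta_*')=-1$. Let $\zeta_j$ be $\sqrt{\tau_j-\tau_{j+1}}$ times an increasing affine reparametrization of $\zeta_*$ whose support spans the middle third of $I_j'$. Define
\[
\bar\zeta=\sum_j\zeta_j,\qquad \bar c=\Big(1-\sum_j\chi_j\Big)c,\qquad \mu(t)=-\int_0^t\Omega_0(\bar\zeta,\bar\zeta').
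\]
Then $\mu(t_j)=\tau_j$, and $v=(1,\mu,\bar\zeta)$ satisfies $\Omega(v,v')=0$. Put
\[
u_X(t,s)=s\,v(t)+(0,0,\bar c(t)).
\]
The curve $\bar c$ vanishes to infinite order on the support of $\bar\zeta$, and $\bar c$ is parallel to $\bar c'$. It follows that $\Omega(u_X,du_X)=0$. By \eqref{e-theta}, the map $(u_X,0)$ is horizontal, and it equals $f$ on $X$.

For $j\ge l$, the derivatives of order $l$ of $\bar\zeta$ and $\bar c$ on $I_j$ are bounded by $C(l,N)\,2^{jl}(\sqrt{\tau_j}+\delta_j)$. This tends to zero faster than any power of $t_j$. Hence $u_X$ is smooth, and its derivatives are locally bounded independently of $X$. Truncation gives $F_X$.

\smallskip
\noindent\emph{Proof of (2).} Suppose $(u,h)$ is a horizontal extension of class $C^{1,\alpha}$ near the origin, where $1/2<\alpha\le1$. Since $\partial_sq_1(0,0)=1$, we have $\partial_sq_1\ge1/2$ near the origin. Let $j$ be large and write $\delta=\delta_j$. The constants below do not depend on $j$.

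On $I_j\times\{0\}$, equation \eqref{e-iso} reads $\Omega_0(c',\partial_s\zeta)=0$. So, for each basis vector $e$, the function $\Omega_0(e,\partial_s\zeta(\cdot,0))$ has a zero within $C\delta$ of every point of $I_j$. Also $|\partial_t\zeta(t,0)|=|c'(t)|\le\delta$ on $I_j$. By H\"older continuity,
\[
|\partial_s\zeta|+|\partial_t\zeta|\le C\delta^\alpha\qquad\text{on }I_j\times[0,2\delta].
\]
Since $q_1(t,0)=0$, there is a $C^1$ function $s(t)\in(0,2\delta]$ on $I_j$ with $q_1(t,s(t))=\delta$. It equals $\delta$ at both endpoints of $I_j$. By \eqref{e-iso},
\[
\frac{d}{dt}\,p_1(t,s(t))=\partial_tp_1-\frac{\partial_tq_1\,\partial_sp_1}{\partial_sq_1}=\frac{\Omega_0(\partial_t\zeta,\partial_s\zeta)}{\partial_sq_1}.
\]
Integrating over $I_j$ gives $(\tau_j-\tau_{j+1})\delta\le C\delta^{2\alpha}$. Thus $2^{-j^2}\le C\,2^{-(2\alpha-1)j^3}$, which is false for large $j$.
\end{proof}

\subsection{There is no Borel criterion}
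A \emph{node} is a finite sequence of positive integers. We write $\sigma i$ for the node $\sigma$ followed by $i$, and $\sigma\preceq\rho$ if $\sigma$ is an initial segment of $\rho$. A \emph{tree} is a nonempty set of nodes closed under taking initial segments. With the product topology, the trees form a compact metrizable space. The trees that have an infinite branch form a complete analytic set, which is therefore not Borel \cite[\S27.A]{Ke}.

\begin{proof}[Proof of Theorem~\ref{t-borel}]
The horizontal maps form a closed subset of the Polish space $C^m(\R^k,\R^{2n+1})$, and restriction to $K$ is continuous. So both sets in the theorem are analytic. It remains to construct a continuous map $T\mapsto G_T$ from trees to $C^\infty(\R^2,\R^{2n+1})$ such that $G_T|_K\in C^m_\H(K)$ if and only if $T$ has an infinite branch. We use the notation of Section~\ref{s-obstacle}, and we put $\ell=m-1\ge1$.

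\smallskip
\noindent\emph{Step 1: the squares.} Let $x_\emptyset=0$ and $r_\emptyset=1$, and define
\[
x_{\sigma i}=x_\sigma+4^{-i}r_\sigma,\qquad r_{\sigma i}=4^{-i}r_\sigma/10,\qquad y_{\sigma,j}=x_\sigma+2\cdot4^{-j}r_\sigma.
\]
Then $\sum_\sigma r_\sigma<\infty$. Let $Q_\sigma$ be the open square with center $(x_\sigma,0)$ and side $2r_\sigma$. Let $Q_{\sigma,j}$ be the open square with center $(y_{\sigma,j},0)$ and side $2r_{\sigma j}$. For fixed $\sigma$, the doubled squares $2Q_{\sigma i}$ and the squares $Q_{\sigma,j}$, for $i,j\ge1$, are pairwise disjoint and lie in $Q_\sigma\cap\{t>x_\sigma\}$. Consequently all of the squares $Q_{\sigma,j}$ are pairwise disjoint.

Define polynomials of degree at most $\ell$ by
\[
P_\emptyset(t)=t,\qquad P_{\sigma i}(t)=t+r_\sigma(t-x_{\sigma i})^\ell.
\]
Given a tree $T$, call a node $\rho$ \emph{good} if some node of $T$ of the same length is at most $\rho$ in every coordinate. The empty node is good. Put
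\[
\mathcal W_\rho=\begin{cases}\{P_\sigma:\sigma\preceq\rho\}&\text{if $\rho$ is good},\\ \{P_\sigma:\emptyset\ne\sigma\preceq\rho\}&\text{otherwise}.\end{cases}
\]
Every member of $\mathcal W_\rho$ has positive derivative to the right of $x_\rho$.

\smallskip
\noindent\emph{Step 2: the data.} Fix $\rho$, and write $d_j=y_{\rho,j}-x_\rho$. List the members of $\mathcal W_\rho$ so that $w_1<\dots<w_e$ immediately to the right of $x_\rho$. Given $j$, let $i\in\{0,\dots,e\}$ be its residue modulo $e+1$, and put
\[
O_{\rho,j}=\big[\,w_i(y_{\rho,j})+d_j^{\ell+1},\ w_{i+1}(y_{\rho,j})-d_j^{\ell+1}\,\big].
\]
Here $w_0$ and $w_{e+1}$ stand for the constants $-j$ and $j$. Two distinct polynomials of degree at most $\ell$ differ at $y_{\rho,j}$ by at least a fixed multiple of $d_j^\ell$ when $j$ is large. So, for large $j$, the interval $O_{\rho,j}$ has positive length and contains none of the values $w_1(y_{\rho,j}),\dots,w_e(y_{\rho,j})$. These intervals have the following property.
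\begin{itemize}
\item[$(*)$] If $w$ is of class $C^\ell$ near $x_\rho$ and $w(y_{\rho,j})\notin O_{\rho,j}$ for all large $j$, then the Taylor polynomial of $w$ of degree $\ell$ at $x_\rho$ belongs to $\mathcal W_\rho$.
\end{itemize}
Indeed, suppose the Taylor polynomial does not belong to $\mathcal W_\rho$. Then, for some $i$ and all large $j$, its value at $y_{\rho,j}$ lies between those of $w_i$ and $w_{i+1}$, at a distance from both of at least a fixed multiple of $d_j^\ell$. The Taylor remainder is $o(d_j^\ell)$. Hence $w(y_{\rho,j})\in O_{\rho,j}$ for infinitely many $j$.

For large $j$, let $\gamma_{\rho,j}$ be the curve given by Proposition~\ref{p-obstacle} for the square $Q_{\rho,j}$, the interval $O_{\rho,j}$ and the set $\mathcal W_\rho$, so that $\delta=r_{\rho j}$. For the finitely many remaining $j$, put $\gamma_{\rho,j}=0$. We make all of these choices once for each of the two possible sets $\mathcal W_\rho$. Define
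\[
G_T(t,s)=(se_1,0,0)+\sum_{\rho,j}\gamma_{\rho,j}(t).
\]
The series converges in $C^\infty$, uniformly in $T$. Each term depends only on whether one node is good, and this depends on the membership in $T$ of finitely many nodes. So $T\mapsto G_T$ is continuous.

\smallskip
\noindent\emph{Step 3: an extension gives a branch.} Let $F$ be a horizontal $C^m$ map with $F=G_T$ on $K$. The data on the vertical segment give $\xi_1(0)=1$. So $\xi_1\ge1/2$ on some interval $(-t_*,t_*)$, and the slope $w=w_F$ is of class $C^\ell$ there. If $x_\rho<t_*$, then Proposition~\ref{p-obstacle}(2) applies to $F$ on $Q_{\rho,j}$ for all large $j$. By $(*)$, the Taylor polynomial of $w$ at $x_\rho$ lies in $\mathcal W_\rho$. In particular, it is $P_\emptyset$ at $x_\emptyset$.

Suppose that $x_\sigma<t_*$ and that the Taylor polynomial at $x_\sigma$ is $P_\emptyset$. The continuous function $Y=(w-P_\emptyset)^{(\ell)}/\ell!$ then vanishes at $x_\sigma$. Hence, for large $i$, we have $x_{\sigma i}<t_*$ and $Y(x_{\sigma i})<r_\sigma$. On the other hand, if $\emptyset\ne\pi\preceq\sigma i$, then the leading coefficient of $P_\pi-P_\emptyset$ is at least $r_\sigma$. So the Taylor polynomial at $x_{\sigma i}$ must be $P_\emptyset$, and $\sigma i$ is good.

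By induction, there is an infinite sequence $b$ all of whose initial segments are good. The nodes of $T$ that are bounded coordinatewise by $b$ form an infinite, finitely branching tree. By K\"onig's lemma, $T$ has an infinite branch.

\smallskip
\noindent\emph{Step 4: a branch gives an extension.} Let $b$ be an infinite branch of $T$. Call a node \emph{high} if each of its coordinates is at least the corresponding coordinate of $b$. High nodes are good. Let $\mathcal E$ be the set of nodes $\sigma i$ such that $\sigma$ is high and $\sigma i$ is not. For each $\sigma$, only finitely many of the nodes $\sigma i$ belong to $\mathcal E$. No member of $\mathcal E$ extends another, so the squares $2Q_\pi$ with $\pi\in\mathcal E$ are pairwise disjoint.

Let $\chi_\pi$ be a rescaled copy of a fixed cutoff function, equal to $1$ on $Q_\pi$ and supported in $2Q_\pi$. Define
\[
\Xi(t,s)=st+\sum_{\sigma i\in\mathcal E}r_\sigma\,s\,(t-x_{\sigma i})^\ell\,\chi_{\sigma i}(t,s).
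\]
Since $s(t-x_{\sigma i})^\ell$ is homogeneous of degree $m$ about the center of $Q_{\sigma i}$, the corresponding term has $C^m$ norm at most $Cr_\sigma$. The terms have disjoint supports, and only finitely many of their norms exceed any given positive number. Hence $\Xi\in C^m$, and
\[
L=(se_1+\Xi e_2,\ 0,\ 0)
\]
is a horizontal $C^m$ map.

On each square $Q_{\rho,j}$, we have $L=L_w$ for some $w\in\mathcal W_\rho$. Indeed, if $\rho$ is high, then the square misses every $2Q_\pi$ with $\pi\in\mathcal E$, and we take $w=P_\emptyset$. If $\rho$ is not high, then it has an initial segment $\pi\in\mathcal E$. In that case the square lies in $Q_\pi$, and we take $w=P_\pi$.

Let $V_{\rho,j}$ be the map given by Proposition~\ref{p-obstacle}(1) for this $w$, or zero if no obstacle was placed in the square. Put
\[
F=L+\sum_{\rho,j}V_{\rho,j}.
\]
The series converges in $C^m$, because $\|V_{\rho,j}\|_m\le r_{\rho j}$. Its partial sums are horizontal, because the squares are disjoint. So $F$ is a horizontal $C^m$ map. Finally, $F(t,0)=\sum\gamma_{\rho,j}(t)$ and $F(0,s)=(se_1,0,0)$. Thus $F=G_T$ on $K$.
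\end{proof}

\end{document}
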